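\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\def\kc{k^\circ}
\def\kcc{k^{\circ\circ}}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\gp{\mathfrak p}
\def\AA{\mathbb A}
\def\BB{\mathbb B}
\def\lam{\lambda}
\def\ka{\kappa}
\def\ad{{\rm ad}}
\def\ret{{\rm ret}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Local uniformization reduces to analytic points]{Local uniformization of non-archimedean spaces reduces to analytic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temkin reduced local uniformization of smooth non-archimedean spaces to two conjectures: uniformization of Berkovich points, and log uniformization of valuations over the residue field. We prove that the first conjecture implies the second one, in the same dimension and in every characteristic. Thus local uniformization of $d$-dimensional analytic spaces is equivalent to its restriction to Berkovich points. It also implies Zariski's local uniformization in dimension $d$ over the residue field, even if the ground field has mixed characteristic.
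\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}

\subsubsection{Two local conjectures}
Zariski's local uniformization problem \cite{Zar} asks whether a variety can be desingularized along a given valuation. Its logarithmic form also requires that a given divisor and the exceptional locus become snc. The answer is positive in characteristic zero and in dimension at most three \cite{CP19}. Resolution in large characteristic is the subject of the recent note \cite{PS}. For an arbitrary characteristic $p$ the problem is open from dimension four on.

There is a parallel problem over a complete non-archimedean field $k$. Let $X$ be a rig-smooth strictly $k$-analytic space and $X^\ad$ the associated adic space. A point of $X^\ad$ is \emph{uniformizable} if, after a finite extension of $k$, any formal model can be blown up so that the point specializes to a semistable point. Temkin \cite[\S3.1]{Tem23} conjectures that all points are uniformizable. This is known for curves and in residue characteristic zero. In general it is known after an \'etale covering \cite{Tem17}.

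\subsubsection{Reduction to height one}
For schemes, local uniformization follows from the case of valuations of height one, by Novacoski--Spivakovsky \cite{NS} and Temkin \cite[\S2]{Tem23}. For analytic spaces the reduction has so far needed an extra input. The main theorem of \cite[\S3.4]{Tem23} states that all points of $X^\ad$ are uniformizable if
\begin{itemize}
\item[(a)] all analytic (that is, Berkovich) points of $X$ are uniformizable, and
\item[(b)] all valuations on varieties of dimension at most $\dim X$ over the algebraic closure of the residue field are log uniformizable.
\end{itemize}
Condition (b) is Zariski's problem itself. The aim of this paper is to deduce it from (a).

\subsection{Main results}

\subsubsection{Statements}
Uniformizability can be tested over the completed algebraic closure \cite[\S3.1]{Tem23}. So we take $k$ algebraically closed and denote its residue field by $\ka$.

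\begin{thmA}
Assume that all analytic points of all rig-smooth $k$-analytic spaces of dimension $d$ are uniformizable. Then

(i) every valuation on a $\ka$-variety of dimension at most $d$ is log uniformizable;

(ii) all adic points of all rig-smooth $k$-analytic spaces of dimension $d$ are uniformizable.
\end{thmA}

Most of this survives when (a) is known for just one space. A point $z\in X^\ad$ consists of its maximal generization $y\in X$ and a \emph{residual valuation} on the residue field of $\mathcal H(y)$. Call $z$ \emph{exceptional} if this residue field has transcendence degree $\dim X$ over $\ka$, and the residual valuation has a coarsening of height one which is non-discrete and of rational rank one.

\begin{thmB}
Let $X\ne\emptyset$ be rig-smooth of pure dimension $d$, and assume that all analytic points of $X$ are uniformizable. Then

(i) every valuation on a $\ka$-variety of dimension less than $d$ is log uniformizable;

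(ii) every non-exceptional point of $X^\ad$ is uniformizable;

(iii) the exceptional points are uniformizable too, provided that valuations of rational rank one on $d$-dimensional $\ka$-varieties are log uniformizable.
\end{thmB}

Theorem B contains Temkin's theorem, and Theorem A removes (b) from the reduction of the conjecture. We do not prove (a) itself. Nor do we know whether (a) for the single space $X$ suffices at its exceptional points, since our argument for these points uses other spaces of dimension $d$.

\subsubsection{The method}
Let $\lam$ be a real valuation on a function field $F/\ka$. We realize $F$ on the closed fiber of a formal model and produce an analytic point from $\lam$. A uniformization of this point can be chosen with a Jacobian that is bounded in advance, and this allows us to move it to characteristic $p$. The outcome is a uniformization of the Gauss extensions of $\lam$ to $F(s)$, for all radii in some interval.

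To get rid of $s$ one substitutes an element $f\in F$ for it. This works if $\lam(f)$ lies in the interval and $f$ is a monomial on the model already constructed. In rational rank one the interval may be too short for such an $f$ to exist. We then monomialize a suitable $f$ by Lemma~\ref{key}, which only needs valuations of smaller transcendence defect.

Several ingredients are adapted from earlier work. Induction on the transcendence defect comes from \cite{Tem13}. Lemmas~\ref{comp} and~\ref{formal} are pointwise variants of the two key lemmas of \cite{Tem23}. Lemma~\ref{descent} is modelled on the descent argument of \cite[\S9]{CP08}. Lemma~\ref{key} combines MacLane's key polynomials with Cohen's construction of coefficient fields; see \cite{CM} for related work on embedded uniformization. Translation by the generic point of a ball is the device behind Berkovich's contractions \cite{Ber}. The change of characteristic follows the Krasner--Deligne principle of close fields \cite{Del} and uses tilting \cite{Sch}. We encode smoothness by Jacobian relations as in \cite{KK}.

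\subsubsection{Overview of the paper}
Section 2 shows that uniformization of Gauss extensions implies log uniformization. Section 3 uniformizes Gauss extensions using (a), and proves Theorems A and B.

\subsection{Conventions}
We assume that $\operatorname{char}\ka=p>0$, since (b) is known otherwise. Valuations are additive, and on function fields they are trivial on $\ka$. A \emph{real} valuation is a non-trivial one with values in $\mathbb R$. The valuation ring and the residue field of $\lam$ are $O_\lam$ and $\ka_\lam$. The \emph{transcendence defect} $D(\lam)$ is $\operatorname{trdeg}F-\operatorname{rat.rk}\lam-\operatorname{trdeg}\ka_\lam$. The \emph{Gauss extension} of radius $\rho\ge0$ is $\lam_\rho(\sum f_js^j)=\min(\lam(f_j)+j\rho)$, and similarly in several variables.

We use \emph{Newton's lemma} in the following form. Let $R$ be $t$-adically complete and $t$-torsion free. Let $\alpha\in R$ divide a power of $t$, and let $\beta\in R$ be topologically nilpotent. If $\Phi\in R[[Z_1,\dots,Z_e]]^e$, $\det\Phi'(0)$ divides $\alpha$, and $\Phi(0)\in\alpha^2\beta R^e$, then $\Phi$ has exactly one zero in $\alpha\beta R^e$.

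\section{Local uniformization for varieties}

\subsection{Charts}

\subsubsection{Definition}
Let $\lam$ be a valuation on a function field $F$. A \emph{pair} $(A,g)$ consists of a finitely generated $\ka$-algebra $A\subset O_\lam$ with fraction field $F$ and an element $0\ne g\in A$. A \emph{chart} of $(A,g)$ along $\lam$ is a finitely generated algebra $B$ with $A\subset B\subset O_\lam$, together with elements $b_1,\dots,b_r\in B$ of positive value, such that
\begin{itemize}
\item[(1)] $(b_1,\dots,b_r)\colon\Spec B\to\AA^r$ is smooth, and
\item[(2)] $B[1/b]=A[1/h]$, where $b=b_1\cdots b_r$ and $h\in A$ is a multiple of $g$.
\end{itemize}
To \emph{shrink} $B$ means to invert an element of value zero. Up to shrinking, (1) says that $B$ is regular at the center of $\lam$ and the $b_i$ are part of a regular system of parameters there. We may always replace $g$ by a multiple.

The valuation is \emph{log uniformizable} if every pair has a chart. This is the notion of \cite[\S2.1]{Tem23} in affine terms. Indeed, writing $B=A[a_1/h,\dots,a_n/h]$ exhibits $\Spec B$ as an open part of a blowing up, on which $V(b)$ is the union of $V(g)$ and the exceptional divisor. Trivial and divisorial valuations are log uniformizable, because their valuation rings are regular and essentially of finite type.

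\begin{lem}\label{toric}
Let $\lam$ be real, let $(B,b)$ be a chart, and let $f_1,\dots,f_m$ be units of $B[1/b]$ of non-negative value. Then there is a chart $(B',b')$ containing the $f_j$. If $\lam(f_1)>0$, one can also achieve that $b'B'$ and $f_1B'$ have the same radical.
\end{lem}
\begin{proof}
After shrinking, each $f_j$ is a unit of $B$ times a Laurent monomial in the $b_i$. Perron's algorithm \cite{Zar} gives a basis $b'_1,\dots,b'_r$ of the group of these monomials with the following properties. The first $r'$ elements have positive value and the others have value zero. The $b_i$, and the monomials of the $f_j$, have non-negative exponents in $b'_1,\dots,b'_{r'}$. Take for $\Spec B'$ the base change of $\Spec B\to\AA^r$ along the resulting map $\AA^{r'}\times\mathbb G_m^{r-r'}\to\AA^r$. For the last claim, add $f_1^N/b$ to the list, with $N$ large.
\end{proof}

\begin{lem}\label{comp}
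Let $\lam$ be composed of $\lam_0$ and $\bar\lam$, and let $(A,g)$ be a pair for $\lam$. Assume that it has a chart $\Lambda$ along $\lam_0$, and that $\bar\lam$ is log uniformizable on the residue field of the center of $\lam_0$ on $\Lambda$. Then $(A,g)$ has a chart along $\lam$.
\end{lem}
\begin{proof}
Shrink $\Lambda$ so that the center is generated by a regular system of parameters $t=(t_1,\dots,t_n)$, where $t_1,\dots,t_r$ are the distinguished elements of the chart. Choose a chart $(\bar B,\bar b)$ along $\bar\lam$ such that $\bar B$ contains the image of $A$ and $\bar B[1/\bar b]$ is a localization of $\Lambda/(t)$. Shrinking $\Lambda$ again, we can assume that $\Lambda/(t)=\bar B[1/\bar b]$ and that the $\bar b_i$ lift to units $b_i$ of $\Lambda$.

Choose a finitely generated $B\subset\Lambda$ which contains $A$, $t$ and the $b_i$, has image $\bar B$, and satisfies $B[1/b]=\Lambda$. The kernel $I$ of $B\to\bar B$ satisfies $b^NI\subset(t)B$ for some $N$. Put $t'=t/b^N$ and $B'=B[t']$. Then $B'\subset O_\lam$ and $B'/(t')=\bar B$. Counting dimensions, $B'$ is regular at the center of $\lam$, and $t'$ and the $b_i$ are part of a regular system of parameters. Inverting $t'_1,\dots,t'_r$ and $b$ gives $\Lambda[1/t_1\cdots t_r]$.
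\end{proof}

\subsubsection{Descent from completions}
The next lemma turns an analytic chart into an algebraic one.

\begin{lem}\label{descent}
Let $\lam$ be real and let $(A,g)$ be a pair with $A[1/g]$ normal. Let $B$ be a domain with $\dim B=\dim A$ which is smooth over $\AA^r$ via $b_1,\dots,b_r$, $r\ge1$, and let $\hat B$ be its $b$-adic completion. Let $\nu\ge0$ be a real semivaluation on $\hat B$ with $0<\nu(b_i)<\infty$. Let $\phi\colon A\to\hat B$ satisfy $\nu\circ\phi=\lam$ and $\phi(g)\in\hat B[1/b]^\times$.

Denote by $\cD$ the smallest closed subring of $\hat B[1/b]$ which contains $\phi(A)$ and the inverse of each unit of $\hat B[1/b]$ lying in it. If $\cD=\hat B[1/b]$, then $(A,g)$ has a chart along $\lam$.
\end{lem}
\begin{proof}
Let $\Sigma\subset A$ be the preimage of $\hat B[1/b]^\times$. Units form an open set, so $\cD$ is the closure of the image of $\Sigma^{-1}A$. Choose elements of $\Sigma^{-1}A$ whose images are congruent modulo $b^2\hat B$ to the $b_i$ and to a set of generators of $B$. The approximation $b'_i$ of $b_i$ maps to $b_i$ times a unit, so it is a unit of $\Sigma^{-1}A$. Choose a multiple $h\in\Sigma$ of $g$ such that $A[1/h]$ contains all these elements and $1/b'$.

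Let $A'$ be the normalization of the algebra generated over $A$ by the approximations and by $b'^M/h$, with $M$ large. Then $A'[1/b']=A[1/h]$. Since $\hat B$ is normal, $\phi(A')\subset\hat B$. As $A'\to B/b^2B$ is onto, so is the induced map between the completed local rings at the centers of $\lam$ and $\nu$. These rings have the same dimension, and the first one is a domain by Zariski's theorem on analytic normality. Hence the map is an isomorphism, and $(A',b')$ is a chart after shrinking.
\end{proof}

\subsection{Thick valuations}

\subsubsection{Definition and permanence}\label{thickdef}
Let $\lam$ be real and $n=\operatorname{trdeg}F$. The finite-dimensional $\hat F^p$-space $\hat F^pF$ is closed and dense in $\hat F$. Hence $[\hat F:\hat F^p]\le p^n$, and we call $\lam$ \emph{thick} if equality holds. Equivalently, all derivations of $F$ are bounded. We need the following facts.

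Thickness is insensitive to finite extensions, which preserve the degree of imperfection. It passes from $E(z)$ to a non-trivially valued $E$, because $\widehat{E(z)}=\widehat{E(z)}{}^p\cdot\hat E(z)$. It passes to Gauss extensions, since derivations extend coefficientwise and $s\partial_s$ is bounded. Finally, a thick discrete valuation is divisorial, because in this case $\hat F\cong\ka_\lam((t))$ has degree of imperfection at most $1+\operatorname{trdeg}\ka_\lam$.

\begin{lem}\label{thicken}
Let $\lam$ be real and let $(A,g)$ be a pair. After replacing $g$ by a multiple, there is a thick valuation $\lam'$ on $F$ with the following properties. One has $A\subset O_{\lam'}$, $\lam'(F^\times)\subset\lam(F^\times)$ and $D(\lam')\le D(\lam)$. If $(A,g)$ has a chart along $\lam'$, then it has a chart along $\lam$.
\end{lem}
\begin{proof}
We can assume that $\lam(g)>0$, that $A$ is a quotient of $\ka[T_1,\dots,T_n,Z]$, and that $A[1/g]=\ka[T,Z]_g/(P)$, where $P$ has as many entries as $Z$ and $\det(\partial P/\partial Z)$ divides $g$. We can also assume that the rational rank and the residual transcendence degree of $\lam$ are realized by Laurent monomials in divisors of $g$.

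Let $\hat A$ be the $g$-adic completion. Newton's lemma gives $\tau\colon A\to\hat A\langle w_1,\dots,w_n\rangle$ with $\tau(T)=T+g^3w$ and $\tau\equiv\mathrm{id}$ modulo $g^2$. Let $\lam'$ be the pullback of the Gauss valuation of $\hat F\langle w\rangle$. It has no kernel, as one sees by setting $w=0$. For $f\mid g$ the ratio $\tau(f)/f$ is a principal unit, so $D(\lam')\le D(\lam)$. The identity $\partial_{w_i}\tau(f)=g^3\tau(\partial f/\partial T_i)$ shows that $\lam'$ is thick.

Let $(B,b)$ be a chart along $\lam'$. By Lemma~\ref{toric} we can assume that $b$ and $g$ have the same radical, so there is a map $\iota\colon\hat A\to\hat B$. Each $w_0\in\ka^n$ specializes $\tau$ to an automorphism $\tau_0$ of $\hat A$. For a general $w_0$, the semivaluation $\nu=\lam\circ\tau_0$ agrees with $\lam'$ on any prescribed finite subset of $A$. Hence we can choose $w_0$ so that $\nu$ extends to $\hat B$, with $\nu\ge0$ and $0<\nu(b_i)<\infty$. Now apply Lemma~\ref{descent} to $\phi=\iota\circ\tau_0^{-1}$. The ring $\cD$ contains $\iota(\hat A)$, hence it contains $A[1/h]=B[1/b]$.
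\end{proof}

\subsection{The key lemma}

\begin{lem}\label{key}
Let $E=\ka(x_1,\dots,x_N)$, and let $\nu$ be a thick valuation on $E(z)$ with $x_i,z\in O_\nu$. Assume that $E(z)$ and $E$ have the same rational rank and residual transcendence degree. Assume also that all extensions of $\nu|_E$ to finite extensions of $E$ are log uniformizable. Then every pair $(\ka[x,z],g)$ has a chart along $\nu$.
\end{lem}
\begin{proof}
We use absolute values in this proof. Let $H=\hat E$ and let $C$ be its completed algebraic closure. Extend $\nu$ to a point $\xi$ of the Berkovich line over $C$. By the first assumption $\xi$ is of type 1 or 4. So it lies in an open disc $D^\circ$ which is contained in the closed unit disc and on which $g$ has no zeros.

Step 1. {\it A key polynomial.} Let $m$ be the least degree of a non-zero polynomial over $H$ with a root in $D^\circ$. By continuity of roots there is such a polynomial $Q\in E[z]$, with a root $\alpha\in D^\circ$. It is irreducible over $H$. The field $E'=E(\alpha)$ is thick by \S\ref{thickdef}, and its completion is $H'=H(\alpha)$.

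Choose a closed disc $D\subset D^\circ$ containing $\alpha$ and $\xi$. Let $\theta<1$ be the ratio of the radii, and let $\|\cdot\|$ be the supremum norm on $D$. Rescale $Q$ so that $R=\|Q\|<1$. A polynomial $a$ without zeros in $D^\circ$ satisfies $\|a-a(\alpha)\|\le\theta|a(\alpha)|$. Thus, if $\sigma_0\colon H'\to H[z]$ sends an element to its representative of degree less than $m$, then $\|\sigma_0(a)-a\|\le\theta|a|$. Since $Q$ has a zero in $D$, it follows that
\begin{equation}\label{orth}
\Big\|\sum\sigma_0(a_j)Q^j\Big\|=\max|a_j|R^j .
\end{equation}
Let $\cO$ be the completion of $H[z]$ for this norm.

Step 2. {\it There is a ring homomorphism $\sigma\colon H'\to\cO$ with $\|\sigma-\sigma_0\|<1$.} Fix $c<1$ with $\theta<c^3$. We first find a $p$-basis $y_1,\dots,y_N\in O_{E'}$ of $H'$ such that
\[
\Big|\sum a_\gamma^py^\gamma\Big|\ge c\max|a_\gamma^py^\gamma|\qquad(a_\gamma\in H',\ 0\le\gamma_i<p).
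\]
Put $K_i=H'^p(y_1,\dots,y_i)$. Choose $y_i\in E'\setminus K_{i-1}$ whose distance to $K_{i-1}$ is at least $c_0|y_i|$, where $c_0^{N(p-1)}=c$. Let $\beta$ have degree less than $p$ over $K_{i-1}$. Its conjugates are equidistant from $y_i$ and their mean lies in $K_{i-1}$. So $|y_i-\beta|\ge c_0\max(|y_i|,|\beta|)$. Factoring polynomials of degree less than $p$ over each $K_{i-1}$ gives the inequality. Multiplying the $y_i$ by $p$-th powers makes them integral.

Put $\tilde y_i=\sigma_0(y_i)\in E[z]$ and define additive maps $\sigma_j\colon H'\to\cO$ by
\[
\sigma_{j+1}\Big(\sum a_\gamma^py^\gamma\Big)=\sum\sigma_j(a_\gamma)^p\,\tilde y^\gamma .
\]
Then $\|\sigma_1-\sigma_0\|\le\theta/c$ and $\|\sigma_{j+1}-\sigma_j\|\le c^{-1}\|\sigma_j-\sigma_{j-1}\|^p$. So the $\sigma_j$ converge to a map $\sigma$ with $\|\sigma-\sigma_0\|\le\theta/c$ and $\sigma(y_i)=\tilde y_i$. The numbers $\delta_j=\sup\|\sigma_j(ab)-\sigma_j(a)\sigma_j(b)\|/|ab|$ satisfy $\delta_0\le\theta$ and $\delta_{j+1}\le c^{-2}\delta_j^p$. They tend to zero, so $\sigma$ is multiplicative.

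By \eqref{orth}, the map $\sigma$ and the rule $W\mapsto Q$ identify $H'\{R^{-1}W\}$ isometrically with $\cO$. The element $g$ is a unit of $\cO$, being close to $\sigma(g(\alpha))$. Put $\underline x=(x,z)$ and $\Psi=(\tilde y,Q)$, so that $\Psi(\underline x)=(y,W)$ in $\cO$. The bounded derivations $\partial/\partial y_i$ and $\partial/\partial W$ act on $\cO$. By the chain rule, $\det(\partial\Psi/\partial\underline x)$ is a unit of $\cO$. In particular, the entries of $\Psi$ are algebraically independent in $E(z)$. Hence $\xi$ induces a valuation $\nu'$ on $E'(W)$.

Step 3. {\it Charts for $\nu'$.} The $y_i$ form a separating transcendence basis of $E'$. Write $E'=\ka(y,\zeta)$, where $\zeta$ is a root of a monic separable polynomial $\Xi$ over $\ka[y]$, and put $\omega=\Xi'(\zeta)$. Fix $t\in E'$ with $0<|t|<1$. Let $\cR$ be the unit ball of $E'[W]\subset\cO$.

We claim that any finite set $\cS\subset\cR$ lies in a chart $(B,b)$ of $(\ka[y,\zeta,W],\omega)$ along $\nu'$ in which $b$ and $t$ have the same radical. Indeed, by assumption $\ka[y,\zeta]$ has a chart $(\bar B,\bar b)$ such that $t$, $\omega$ and all non-zero coefficients of the elements of $\cS$ are units of $\bar B[1/\bar b]$. Then $(\bar B[W],\bar bW)$ is a chart along $\nu'$. Apply Lemma~\ref{toric} to $t$ and to the individual terms of the elements of $\cS$.

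Step 4. {\it End of proof.} Choose $a\in E[z]$ with $\|a-\zeta\|\le|t\omega^2|$. Let $e\in\ka[x]$ be a common denominator of $a$ and $\Psi$. For large $l$, consider the following square system $\Phi$ over $\cR$ in the unknowns $(\underline x,\rho,\rho')$:
\[
e\Psi=e\cdot(y,W),\qquad ea=e\cdot(\zeta+t\omega^2\rho),\qquad eg\rho'=t^l .
\]
It has a tautological solution $\Upsilon$ in the unit ball of $\cO$. Its Jacobian matrix is block triangular, and the determinant at $\Upsilon$ is a unit of $\cO$. Choose $u\in\cR$ and $n$ with $\|u\det\Phi'(\Upsilon)-t^n\|\le|t|^{n+1}$. Choose $\Upsilon^*$ with entries in $\cR$ within distance $|t|^{2n+1}$ of $\Upsilon$. Then
\[
u\det\Phi'(\Upsilon^*)=t^n(1+tr),\qquad\Phi(\Upsilon^*)=t^{2n+1}r',
\]
where $r$ and the entries of $r'$ lie in $\cR$.

Apply Step 3 to $u,r,r',\Upsilon^*$ and the coefficients of $\Phi$. By Newton's lemma, $\Phi$ has a solution in $\hat B$ congruent to $\Upsilon^*$ modulo $t^{n+1}$. It defines $\phi\colon\ka[x,z]\to\hat B$. By uniqueness this solution has the same value at $\xi$ as $\Upsilon$, so $\nu'\circ\phi=\nu$. The last equation shows that $\phi(e)$ and $\phi(g)$ are units of $\hat B[1/b]$.

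The ring $\cD$ of Lemma~\ref{descent} contains $(y,W)=\phi(\Psi)$ and the element $\phi(a)\in\zeta+t\omega^2\hat B$. Newton's iteration for $\Xi$ starting at $\phi(a)$ stays in $\cD$ and converges to $\zeta$. So $\cD$ contains $\ka[y,\zeta,W]$ and hence its localization $B[1/b]$. Lemma~\ref{descent} completes the proof.
\end{proof}

\subsection{The main theorem for varieties}

\subsubsection{Gauss extensions}
In the next two lemmas $\lam$ is real and $(A,g)$ is a pair for $\lam$.

\begin{lem}\label{open}
If $(A[s],gs)$ has a chart along $\lam_\rho$, then it has a chart along $\lam_{\rho'}$ for all $\rho'$ in some interval $(\rho,\rho+\delta)$.
\end{lem}
\begin{proof}
Define $\lam^+(\sum f_js^j)=\min(\lam(f_j)+j\rho,\,j)$, with values in the lexicographic product $\mathbb R\times\mathbb Z$. This valuation is composed of $\lam_\rho$ and a valuation which is either trivial or the $w$-adic valuation of a field $\ka_\lam(w)$. On a finitely generated subfield the latter is trivial or divisorial. So Lemma~\ref{comp} gives a chart $(B,b)$ along $\lam^+$. If $\lam^+(f)=(\gamma,j)$, then $\lam_{\rho'}(f)=\gamma+j(\rho'-\rho)$ for $\rho'$ slightly larger than $\rho$. Applying this to the $b_i$ and to generators of $B$ shows that $(B,b)$ is a chart along $\lam_{\rho'}$.
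\end{proof}

\begin{lem}\label{cut}
Let $\rho=\lam(f)\ge0$ with $f\in A[1/g]^\times$. If $(A[s],gs)$ has a chart along $\lam_\rho$, then $(A,g)$ has a chart along $\lam$.
\end{lem}
\begin{proof}
By Lemma~\ref{toric} there is a chart $(B,b)$ containing $w=s/f$. The residue of $w$ generates the residue field of $\lam_\rho$ over $\ka_\lam$, so it is not a $p$-th power. Hence $db_1,\dots,db_r,dw$ are independent at the center. After shrinking, $(b_1,\dots,b_r,w)\colon\Spec B\to\AA^{r+1}$ is smooth.

Write $B[1/b]=A[s][1/h]$. For all but finitely many $w_0\in\ka$, the substitution $s=w_0f$ preserves the values of $h$, of the $b_i$ and of a set of generators of $B$. It then defines a homomorphism $\epsilon\colon B\to O_\lam$ whose kernel is a prime of height one containing $w-w_0$. So $\Spec\epsilon(B)$ is a connected component of $V(w-w_0)$ and is smooth over $\AA^r$. Since $\epsilon(B)[1/\epsilon(b)]=A[1/g,1/\epsilon(h)]$, we have obtained a chart.
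\end{proof}

\subsubsection{Stable uniformizability}
We say that a finitely generated domain $A$ is \emph{stably uniformizable} if the following holds for every $0\ne g\in A$ and every real valuation $\lam$ of $\Frac A$ with $A\subset O_\lam$. For some $m\ge1$, the pair $(A[s_1,\dots,s_m],gs_1\cdots s_m)$ has a chart along some Gauss extension of $\lam$.

\begin{theor}\label{varieties}
(i) Let $(A,g)$ be a pair for a real valuation $\lam$ which is discrete or has rational rank at least two. If $A$ is stably uniformizable, then $(A,g)$ has a chart.

(ii) If all finitely generated domains of dimension at most $d$ are stably uniformizable, then all valuations on function fields of dimension at most $d$ are log uniformizable.
\end{theor}
\begin{proof}
Step 1. {\it One can take $m=1$ in the definition of stable uniformizability.} Assume that $\lam(g)>0$. By Lemma~\ref{open} we can move the radius of $s_1$ out of $\mathbb Q\lam(g)$. Then the Laurent monomials in $g$ and $s_1$ have a dense set of values. So Lemmas~\ref{open} and~\ref{cut} eliminate $s_m,\dots,s_2$ one at a time.

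Step 2. {\it Proof of (i).} If the rational rank is at least two, enlarge $g$ so that $\lam(A[1/g]^\times)$ is dense. The same two lemmas then eliminate $s_1$. If $\lam$ is discrete, Lemma~\ref{thicken} reduces us to a thick discrete valuation, which is divisorial.

Step 3. {\it Real valuations in (ii).} Fix the dimension $n\le d$ and use induction on $D(\lam)$, for all $n$-dimensional function fields simultaneously. By Lemma~\ref{thicken} and (i), we can assume that $\lam$ is thick, non-discrete and of rational rank one. Put $e=\operatorname{trdeg}\ka_\lam$. Since $\lam$ is not divisorial, $D(\lam)=n-1-e\ge1$.

Enlarge $g$ so that $\lam(g)>0$ and a transcendence basis of $\ka_\lam$ lifts to $A[1/g]^\times$. The value group of $\lam$ is dense. So, by Step 1 and Lemma~\ref{open}, there are $f_1,f_2\in A$ such that $(A[s],gs)$ has a chart $(B,b)$ along $\mu=\lam_\rho$, where $\rho=\lam(f_1/f_2)$. Some Laurent monomial in $s$ and $g$ has value zero and transcendental residue over $\ka_\lam$. By Lemma~\ref{toric} we can therefore assume that the residue field of the center of $\mu$ on $B$ has the largest possible transcendence degree, $e+1$.

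Take lifts of a separating transcendence basis of this residue field, followed by a regular system of parameters, which has $n-e\ge2$ members. Denote these $n+1$ elements by $x_1,\dots,x_n,z$. After shrinking, $B$ is \'etale over $\ka[x,z]$. On $E=\ka(x)$ the valuation $\mu$ has rational rank one and residual transcendence degree $e+1$. Hence all finite extensions of $E$ have dimension $n$ and transcendence defect $D(\lam)-1$, and the induction hypothesis applies to them. Also, $\mu$ is thick on $E(z)$ by \S\ref{thickdef}.

Choose $0\ne g_1\in\ka[x,z]$ divisible by $f_1f_2b$ in $B$. Lemma~\ref{key} gives a chart $B_1$ of $(\ka[x,z],g_1)$. The ring $B\otimes_{\ka[x,z]}B_1$ is \'etale over $B_1$ and embeds in $O_\mu$. It is a chart of $(A[s],gf_1f_2s)$ along $\mu$. Lemma~\ref{cut} now gives a chart of $(A,g)$.

Step 4. {\it Arbitrary valuations.} Apply Step 3 to the coarsening of height one, and conclude by Lemma~\ref{comp} and induction on the dimension.
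\end{proof}

\section{Local uniformization for non-archimedean spaces}

\subsection{Uniformizable points}

\subsubsection{Semistable domains}
We take ``semistable'' to mean strictly semistable, in hypotheses as well as in conclusions. This is also how (a) is used in \cite[\S3.4]{Tem23}. So a semistable formal scheme is locally smooth over $\Spf\kc\langle t_0,\dots,t_m\rangle/(t_0\cdots t_m-\pi)$. We will use the following criterion from \cite[\S\S3.1, 3.3]{Tem23}. Assume that $t_0\cdots t_m=\pi$ on an admissible formal scheme, with $0\neq\pi\in\kcc$, and that $V(t_0,\dots,t_m)$ is smooth and of codimension $m$ in the closed fiber at a point. Then this point is semistable.

\begin{lem}\label{rational}
Let $A_0$ be an admissible, or a flat finitely generated, $\kc$-algebra. Let $U$ be a rational domain in the generic fiber of its completion, with $\cO(U)^\circ$ topologically finitely generated. Then $\cO(U)^\circ$ is the completion of an algebra $A_0[a_1/h,\dots,a_n/h]$, where $h,a_i\in A_0$ and $a_1$ is a non-zero constant.
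\end{lem}
\begin{proof}
Write $U=\{|a_i|\le|h|\}$ with $a_i,h\in A_0$ as above. Since $A_0[1/h]\otimes k$ is dense in $\cO(U)$, it contains topological generators of $\cO(U)^\circ$. Add them to the fractions $a_i/h$ and pass to a common denominator. The completion of the resulting algebra is flat, has generic fiber $U$, and surjects onto $\cO(U)^\circ$.
\end{proof}

An affine semistable formal scheme has reduced closed fiber, so it is of the form $\Spf\cO(U)^\circ$. Rational domains form a basis of the topology, and admissible blowings up can be composed and extended from open subschemes. Hence Lemma~\ref{rational} gives the following reformulation. A point $z$ is uniformizable if and only if every affinoid domain containing $z$ has a rational subdomain $U\ni z$ with semistable $\Spf\cO(U)^\circ$. In particular, (a) passes to affinoid domains.

\subsection{From analytic points to Gauss extensions}

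\begin{prop}\label{core}
Let $\cA$ be an admissible $\kc$-algebra whose generic fiber $X$ is rig-smooth of pure dimension $d$ and satisfies (a). Let $\gp$ be a generic point of the closed fiber at which this fiber is reduced. Then $A=\cA/\gp$ is stably uniformizable.
\end{prop}
\begin{proof}
Fix $\lam$ and $g$, with $\lam(g)>0$. Let $K/k$ be a complete algebraically closed extension with residue field $\ka$ and value group $\mathbb R$, and let $L=K^\flat$ be its tilt. In equal characteristic, tilting is the identity. Fix a coefficient field $\ka\subset k^{\flat\circ}$. Recall from \cite[\S3]{Sch} that every complete algebraically closed extension of $L$ is the tilt $C^\flat$ of such an extension $C/K$. The map $\sharp\colon C^\flat\to C$ induces $C^{\flat\circ}/\varpi^\flat\cong C^\circ/\varpi$ whenever $0<v(\varpi)\le v(p)$.

Step 1. {\it Coordinates.} Write $\cA=\kc\langle x\rangle/\mathcal I$ with $x=(T_1,\dots,T_d,Z_1,\dots,Z_e)$. The closed fiber is smooth at $\gp$. So, after reordering $x$, there are $P\in\mathcal I^e$ and a multiple $G$ of $\det(\partial P/\partial Z)$ whose reductions satisfy $\ka[x]_{\bar G}/(\bar P)=A_{\bar G}\neq 0$, and such that $g$ divides $\bar G$ in $A$.

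Choose $\varpi\in k$ with $0<v(\varpi)\le v(p)$ so that $P\equiv\bar P$ and $G\equiv\bar G$ under the above isomorphism. Normalize $v$ by $v(\varpi)=1$. Two elements are \emph{congruent to level $\theta$} if their difference has value at least $\theta$. For $\theta\le1$ this also makes sense between $C^\circ$ and $C^{\flat\circ}$. For a rational $\delta>0$ with $(6d+1)\delta<1$ put
\begin{align*}
V&=\{P=0,\ v(G)\le\delta\}\subset N=\{v(P)\ge3\delta,\ v(G)\le\delta\}\subset\BB^{d+e}_k,\\
V^\flat&=\{\bar P=0,\ v(\bar G)\le\delta\}\subset\BB^{d+e}_L .
\end{align*}
Both $V$ and $V^\flat$ are \'etale over the $T$-space. By Newton's lemma, two points of $V$, or of $V^\flat$, coincide if they have the same $T$ and are congruent to a level greater than $\delta$. The same lemma gives an analytic retraction $\ret\colon N\to V$ which preserves $T$, and $\ret(a)$ is congruent to $a$ to level $v(P(a))-\delta$.

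For small $\delta$ we have $V\subset X$. Indeed, $V\cap X$ is a union of connected components of $V$. It contains the locus $v(G)=0$, which is connected and meets $X$. On the compact complement, $v(G)$ has a positive lower bound. We fix such a $\delta$.

Rescale $\lam$ so that $\lam(\bar G)\le\delta$. Put $F=\Frac A$. Every element of $F\otimes_\ka L$ can be written as $\sum f_i\otimes c_i$ with distinct values $v(c_i)$. Set $\mu(\sum f_i\otimes c_i)=\min(\lam(f_i)+v(c_i))$. This is the tensor product filtration. It is a valuation because $\operatorname{gr}F\otimes_\ka\operatorname{gr}L$ is a domain, $\ka$ being algebraically closed. It defines a point $\beta_0\in V^\flat(C^\flat)$ for a suitable $C$. Put $a_0=\ret(\beta_0^\sharp)\in V(C)$.

Step 2. {\it There is a rational domain $U\subset V_K$ containing $a_0$ such that $\cB=\cO(U)^\circ$ is smooth, with integral closed fiber and \'etale coordinates $u_1,\dots,u_d$, and $J=\det(\partial T/\partial u)$ has constant value at most $j=3d\delta$.}

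Choose $\epsilon\in k$ with $v(\epsilon)=3\delta$ and put $\tau_w(a)=\ret(a+(\epsilon w,0))$. For $w\in(K^\circ)^d$ this is an automorphism of $V_K$, with inverse $\tau_{-w}$. Consider the map $\psi\colon\BB^d_C\to V_K$ given by $\psi(w)=\tau_w(a_0)$, and let $\eta$ be the image of the Gauss point.

By (a), the image of $\eta$ in $V$ lies in a semistable rational domain, with parameters $t_0,\dots,t_m$. Over $K$ the conditions $v(t_i)=v(t_i(\eta))$ cut out a rational domain with a smooth affine model. Shrinking this model, we get a domain $U'\ni\eta$ with all required properties except for the bound on $J$. Indeed, $J$ is invertible on $U'$, so it is a constant times a unit of $\cO(U')^\circ$.

The rational domain $\psi^{-1}(U')$ contains the Gauss point. Hence it contains a domain $\{v(\Theta)=0\}$, where $\Theta$ has Gauss norm one. On this domain the functions $u_i\circ\psi$ are bounded by one, and so are their partial derivatives. Since $T\circ\psi=T(a_0)+\epsilon w$, the chain rule gives $v(J)\le dv(\epsilon)=j$. As $\ka$ is infinite, the domain contains a point $w_0\in(K^\circ)^d$. Take $U=\tau_{w_0}^{-1}(U')$.

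Step 3. {\it The point $\beta_0$ lies in a rational domain $W\subset V^\flat$ with $\cO(W)^\circ$ smooth and with integral closed fiber.}

Let $W$ be the set of $\beta\in V^\flat$ with $\ret(\beta^\sharp)\in U$. It contains $\beta_0$, and we claim that it is a rational domain. The set $\ret^{-1}(U)$ is rational in $\BB^{d+e}_K$, and so is its preimage in the perfectoid polydisc. Tilting preserves rational subsets \cite[Theorem~6.3]{Sch}. After approximating the defining functions and raising them to a $p$-power, the tilted subset comes from a rational domain in $\BB^{d+e}_L$. This proves the claim.

The algebra $\cB/\varpi$ is \'etale over $(L^\circ/\varpi^\flat)[u]$, so it lifts to a complete \'etale $L^\circ\langle u\rangle$-algebra $\cB^\flat$. Let $U^\flat$ be its generic fiber. Lift the classes of $x$ in $\cB/\varpi$ to $\cB^\flat$, and correct the $Z$-coordinates by Newton's lemma. This gives $\phi\colon U^\flat\to V^\flat$, congruent to $x$ to level $1-\delta$ and preserving the class of $T$ modulo $\varpi$. The Jacobian of $T\circ\phi$ is congruent to $J$ to level $1$. So it has value at most $j$, and $\phi$ is \'etale.

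Apply Newton's lemma on the residue discs of $U$, using $1-\delta>2j$. We obtain:
\begin{itemize}
\item[($*$)] If $q\in U(K)$ and $a\in V(K)$ is congruent to $x(q)$ to level $1-\delta$, then $a=x(q')$ for a point $q'\in U(K)$ congruent to $q$ to level $1-\delta-j$. Two points of $U(K)$ coincide if they have the same $T$ and are congruent to a level greater than $j$.
\end{itemize}
Here congruences between points of $U$ refer to $\Spf\cB$. The same statement holds for $\phi\colon U^\flat\to V^\flat$.

By smoothness, each point $q\in U(K)$ is congruent to level $1$ to a point $q^\flat\in U^\flat(L)$, and conversely. Also, $\ret(\beta^\sharp)$ is congruent to $\beta$ to level $1-\delta$. Hence $\ret(\phi(q^\flat)^\sharp)$ is congruent to $x(q)$ to this level, and it lies in $U$ by ($*$). Conversely, if $\ret(\beta^\sharp)=x(q)$, then $\beta$ is congruent to $\phi(q^\flat)$ to level $1-\delta$, so it lies in the image of $\phi$. Finally, assume that $\phi(q_1^\flat)=\phi(q_2^\flat)$. By ($*$), $q_1$ and $q_2$ are congruent to level $1-\delta-j>j$. Then so are $q_1^\flat$ and $q_2^\flat$, which therefore coincide.

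Thus $\phi$ is \'etale and maps $U^\flat(L)$ bijectively onto $W(L)$. So it is a surjective open immersion into $W$, and hence an isomorphism \cite[\S8.2.1]{BGR}.

Step 4. {\it There is a finitely generated algebra $B$ with $A\otimes L^\circ\subset B\subset A\otimes L$ on which $\mu\ge0$, which is smooth over $L^\circ$ at the center of $\mu$, and which contains an element $g/c$ of value zero, with $c\in L$.}

By Lemma~\ref{rational}, $\cO(W)^\circ$ is the completion of $B'=(A\otimes L^\circ)[a_i/h]$. This algebra is flat and finitely generated over $L^\circ$, hence finitely presented, and its closed fiber is smooth. So it is smooth at the center of $\mu$. The functions $h$ and $g$ are invertible on $W$, so they are constants times units of $\cO(W)^\circ$. Rescale $h$ and the $a_i$ by a constant so that $\mu(h)=0$. Then $B=(A\otimes L^\circ)[h,a_i,g/c]$ is contained in $B'$ and has the same local ring at the center.

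Step 5. {\it End of proof.} Choose generators $y_1,\dots,y_n$ of $B$ which include $g/c$ and generators of $A$. Smoothness gives $n-d$ relations $R_l(y)=0$ over $L^\circ$ and a maximal minor $M$ of their Jacobian matrix with $\mu(M(y))=0$. Conversely, such relations force smoothness at the center for any domain generated by the $y_i$ over a normal subring, provided that it has transcendence degree $d$ over this subring.

Expand the $y_i$ and $M(y)$ as sums $\sum f_\gamma\otimes c_\gamma$ with distinct values $v(c_\gamma)$. Keep the generators of $A$ fixed, and regard the remaining $c_\gamma$ and the non-zero coefficients of the $R_l$ as unknowns. All our identities are polynomial equations over $\ka$ in these unknowns, and all our inequalities depend only on their values. Choose $s_1,\dots,s_m\in L$ whose values form a basis of the $\mathbb Q$-span of these values. Non-trivially valued algebraically closed fields are model complete \cite{Rob}. So the equations have a solution with the same values in the algebraic closure of $\ka(s)$. We can therefore replace $L$ by a finite extension $L_2$ of $\ka(s)$.

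Choose new $s_i\in L_2$ whose values form a basis of $v(L_2^\times)$. The field $L_1=\ka(s)$ is defectless by the generalized stability theorem \cite{Kuh}, and $L_2/L_1$ is finite and immediate. Hence $L_1$, and even $\ka[s^{\pm1}]$, is dense in $L_2$. Changing the $y_i$ by elements of $A\otimes L_2^\circ$, and $c$ by a unit, does not change $B$. So we can assume that $y_i\in A[s^{\pm1}]$ and that $c$ is a monomial. Then $B$ is the base change of $(A\otimes L_1^\circ)[y]$, and the latter algebra is smooth at the center too.

Choose relations $R_l$ as above over $L_1^\circ$, and clear denominators by elements of value zero. By Perron's algorithm, after a monomial change of the $s_i$ we have $v(s_i)>0$ and all coefficients lie in $\ka[s]$. Then $A[s][y,c/g]$ is smooth over $\ka[s]$ at the center, and inverting $s_1\cdots s_m$ gives $A[s^{\pm1},1/g]$. After shrinking, it is a chart along $\mu|_{F(s)}$, which is a Gauss extension of $\lam$.
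\end{proof}

\begin{lem}\label{realize}
Let $A$ be a finitely generated domain of dimension $n\le d$. If $n<d$, assume (a) for the unit polydisc $\BB^d$. If $n=d$, assume (a) for all rig-smooth spaces of dimension $d$. Then $A$ is stably uniformizable.
\end{lem}
\begin{proof}
Choose a birational subring $A_0=\ka[x_1,\dots,x_{n+1}]/(\bar P)$ of $A$. Write $A=A_0[\bar a_i/\bar h]$, where $\bar h$ is a multiple of a partial derivative of $\bar P$. Lift $\bar P$, $\bar a_i$ and $\bar h$ to $\kc$, keeping this divisibility, and fix $0\ne\pi\in\kcc$. Put
\[
\cA_0=\kc\langle x_1,\dots,x_{d+1}\rangle/(P)\ \text{ if }n=d,\qquad \cA_0=\kc\langle x_1,\dots,x_d,w\rangle/(P-\pi w)\ \text{ if }n<d .
\]
Let $\Spf\cA$ be the $h$-chart of the blowing up of $\Spf\cA_0$ along $(h,a_i,\pi)$. Its generic fiber is rig-smooth of pure dimension $d$, and it is a rational domain in $\BB^d$ if $n<d$. Its closed fiber has a generically reduced component whose reduction is $\Spec A[c_1,\dots,c_{d-n}]$. Apply Proposition~\ref{core} to the element $gc_1\cdots c_{d-n}$ and the Gauss extension of $\lam$ of radius zero.
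\end{proof}

\subsection{Reduction to analytic points}

\begin{lem}\label{formal}
Let $\cA$ be an admissible algebra with generic fiber of pure dimension $d$. Let $z$ be an adic point whose maximal generization $y$ specializes to a semistable point $\gp$. Put $A=\cA/\gp$, and let $\lam$ be the valuation induced by $z$ on $\Frac A$. If every pair $(A,\bar g)$ has a chart along $\lam$, then $z$ specializes to a semistable point on an admissible blowing up of $\Spf\cA$.
\end{lem}
\begin{proof}
There are a principal localization $\Lambda$ of $\cA$ and elements $t_0,\dots,t_m,s_1,\dots,s_n\in\Lambda$ such that
\[
t_0\cdots t_m=\pi,\qquad\gp\Lambda=(\kcc,t,s),\qquad m+n+\dim A=d .
\]
Indeed, such elements exist on a formal neighborhood of $\gp$. One approximates them modulo $\pi^2$ and absorbs the resulting unit into $t_0$. Localizing further, we can assume that $\Lambda/\gp\Lambda=\bar B[1/\bar b]$ for a chart $(\bar B,\bar b_1,\dots,\bar b_r)$ along $\lam$, and that the $\bar b_i$ lift to units $b_i$.

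Choose a finitely generated $\cA$-subalgebra $B\subset\Lambda$ which contains $t$, $s$ and the $b_i$, has image $\bar B$, and satisfies $B[1/b]=\Lambda$. The kernel of $B\to\bar B$ is generated by $\kcc$ and finitely many elements $h_l$. There are $N$ and $\varpi\in\kcc$ with $b^Nh_l\in(\varpi,t,s)B$ for all $l$.

Choose $c\in\kcc$ whose value is smaller than $v(\varpi)$ and than the values of all $t_i$ and $s_j$ at $y$. Choose $c_i\in k$ with $v(c)\le v(c_i)<v(t_i(y))$, so close to the upper bound that $\pi'=\pi/(c_0\cdots c_m)$ satisfies $Nv(\pi')<v(c)$. Put
\[
t'_0=t_0/(c_0b),\qquad t'_i=t_i/c_i\ \ (i\ge1),\qquad s'_j=s_j/c,\qquad B'=B[t',s'] .
\]
Then $t'_0\cdots t'_mb_1\cdots b_r=\pi'$. Hence $B'[1/\pi]=\Lambda[1/\pi]$, and the completion of $B'$ is a chart of an admissible blowing up. The elements $t'_i$ and $s'_j$ have positive value at $y$, so $z$ has a center on this chart.

We have $\pi'^Nh_l\in cB'$, so $h_l\in\kcc B'$. Therefore $B'/(\kcc,t',s')=\bar B$. Let $a$ be the dimension of the local ring of $\bar B$ at the center of $\lam$. At the center of $z$, the closed fiber has dimension $m+n+a$. Its subscheme $V(t',b_1,\dots,b_r)$ has codimension at most $m+r$, because the product of its $m+r+1$ equations is zero. The maximal ideal of this subscheme is generated by $s'$ and $a-r$ further elements. So the subscheme is smooth of codimension $m+r$, and the criterion from \S3.1 applies.
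\end{proof}

\begin{proof}[Proof of Theorems A and B]
Under the hypothesis of Theorem A, Lemma~\ref{realize} shows that all finitely generated domains of dimension at most $d$ are stably uniformizable. Under the hypothesis of Theorem B, the same holds in dimension less than $d$, because $X$ contains an affinoid domain isomorphic to $\BB^d$. So Theorem~\ref{varieties}(ii) gives A(i) and B(i).

Let $z\in X^\ad$ have maximal generization $y$, and fix a formal model. After a blowing up, $y$ specializes to a semistable point $\gp$. Choose an affine neighborhood $\Spf\cA$ of the specialization of $z$; it contains $\gp$. Let $A$ and $\lam$ be as in Lemma~\ref{formal}. It suffices to show that every pair $(A,\bar g)$ has a chart along $\lam$.

In the situation of Theorem A this follows from A(i). In the situation of Theorem B it follows from B(i) if $\dim A<d$. So let $\dim A=d$, and let $\lam$ be non-trivial. Then $\gp$ is a smooth generic point of the closed fiber, and $A$ is stably uniformizable by Proposition~\ref{core}. Let $\lam_0$ be the coarsening of $\lam$ of height one. The pair has a chart along $\lam_0$ by Theorem~\ref{varieties}(i) if $z$ is not exceptional, and by the assumption of B(iii) otherwise. The center of $\lam_0$ has dimension less than $d$, so B(i) and Lemma~\ref{comp} give a chart along $\lam$.
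\end{proof}

\end{document}
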